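\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Hb}{\mathbb H_\beta^2(0,T)}
\newcommand{\F}{\mathcal F}
\newcommand{\cE}{\mathcal E^\beta}
\newcommand{\br}[1]{\langle #1\rangle}

\title{A short proof of existence and uniqueness for backward stochastic
differential equations driven by a random measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $\mu$ be a discrete integer-valued random measure with compensator
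$\nu(dt,dx)=dA_t\,\phi_t(dx)$, where the predictable process $A$ may jump. We give a
short proof of Bandini's existence and uniqueness theorem for the equation
\[
Y_t=\xi+\int_{(t,T]}f(s,Y_{s-},Z_s(\cdot))\,dA_s-\int_{(t,T]}\int_E Z_s(x)\,(\mu-\nu)(ds,dx),
\qquad 0\le t\le T,
\]
with a Lipschitz generator. The proof rests on one identity between sums of squares,
which is obtained without It\^o's formula and without localization. The triangle
inequality then gives a contraction. The argument covers every weight allowed in the
original theorem. It also relaxes the hypothesis $\sup L_y\Delta A<1/\sqrt2$ to
$\sup L_y\Delta A<1$, which is best possible; here $L_y$ is the Lipschitz constant
in $y$.
\end{abstract}

\section{Introduction}

In the theory of backward stochastic differential equations (BSDEs) that originates
with Pardoux and Peng \cite{PP}, a Lipschitz generator is enough for well-posedness.
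This is no longer so when the generator is integrated against a discontinuous process
$A$: a counter-example is given by Confortola, Fuhrman and Jacod
\cite[Section 4.3]{CFJ}. Cohen and Elliott \cite{CE} proved well-posedness for
deterministic $A$ with small jumps. Bandini \cite[Theorem 4.1]{B} treated equations
driven by a random measure, with $A$ predictable, under the assumption that for some
$\varepsilon\in(0,1)$
\begin{equation}\label{E:Hyp}
2L_y^2\,|\Delta A_t|^2\le 1-\varepsilon\qquad\text{for all }t\in[0,T],\ \Pb\text{-a.s.}
\end{equation}
Her solution lies in a space weighted by the Dol\'eans-Dade exponential of $\beta A$,
for every $\beta$ above an explicit bound, and the Lipschitz constant $L_z$ in the last
variable is arbitrary. More general equations were later solved by Papapantoleon,
Possama\"i and Saplaouras \cite{PPS} and by Possama\"i and Rodrigues \cite{PR}; see also
\cite{PST}. The smallness conditions of \cite{PPS,PR} involve all the Lipschitz
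constants, and it is observed in \cite[Section 3.3.6]{PR} that the result of \cite{B} is
not covered in general.

The proof in \cite{B} derives an energy identity from It\^o's formula. It obtains the
integrability of the solution separately, by stopping times and two auxiliary
exponentials. It then splits $A$ into its continuous and jump parts and tunes three
predictable parameters to get a contraction. We replace these steps by the following
observation. If the generator is a given process $g$, and $\theta=\Delta A+1/\beta$,
then in the weighted norms
\begin{equation}\label{E:Intro}
\E[Y_0^2]+\Big\|\frac{Y_--\theta g}{\sqrt\theta}\Big\|_\beta^2+\|Z\|_\beta^2
=\E[\cE_T\xi^2]+\frac1\beta\|g\|_\beta^2 .
\end{equation}
Every term is nonnegative, so the identity can be proved before anything is known about
integrability, and it yields that integrability. It also says that, for $\xi=0$ and
large $\beta$, the process $Y_-$ is close to $g\,\Delta A$ and $Z$ is close to $0$. So
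the map $g\mapsto f(\cdot,Y_-,Z)$ should have Lipschitz constant close to
$L_y\sup\Delta A$, and the triangle inequality confirms this. We obtain existence and
uniqueness (Theorem \ref{T:Main}) whenever $\Delta A\le a$ for a constant $a$ with
\begin{equation}\label{E:Explicit}
L_y\,a<1,\qquad \beta>\frac{L_z^2+L_y(2-L_y a)}{(1-L_y a)^2}.
\end{equation}
This contains the theorem of \cite{B} with its whole range of $\beta$ (Corollary
\ref{C:Bandini}). For jumps of size one, which occur for piecewise deterministic Markov
processes, the requirement $L_y<1/\sqrt2$ becomes $L_y<1$.

Several ingredients come from earlier work. The weight $\cE$ is that of \cite{CE,B}, and
once the square is expanded \eqref{E:Intro} is the energy identity of
\cite[Section 3]{B} at time $0$. Replacing It\^o's formula by conditional variances and
Fubini's theorem is the method of El Karoui and Huang \cite{EH}, developed in
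\cite{PPS,PR}, where it gives a priori inequalities. Liang, Lyons and Qian \cite{LLQ}
take the finite variation part of $Y$ as the unknown of the fixed point, as we do with
its density $g$. For $A_t=t$ and $\xi=0$, our pathwise identity \eqref{E:Path} becomes,
in the variable $e^{\beta t}$, the fact that $I-H^*$ is an isometry of $L^2(0,\infty)$,
where $H$ is Hardy's averaging operator; see Brown, Halmos and Shields \cite{BHS}. What
we add is to complete the square path by path, before conditioning, and to read the
contraction directly from the result.

Section \ref{S:Prel} describes the setting and the standard facts that we use.
Section \ref{S:BSDE} defines solutions and proves \eqref{E:Intro}
(Lemma \ref{L:Iso}). Section \ref{S:Main} contains the main theorem, the deduction of
Bandini's statement, and two examples on the optimality of \eqref{E:Explicit}.

\section{Preliminaries}\label{S:Prel}

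The setting is that of \cite{B}. We fix $T\in(0,\infty)$, a Lusin space $E$, and an
integer-valued random measure $\mu$ on $\R_+\times E$, defined on $(\Omega,\F,\Pb)$,
with finitely many atoms in each bounded time interval. The filtration $(\F_t)$ is the
right-continuous filtration generated by $\mu$. The compensator of $\mu$ is
$\nu(dt,dx)=dA_t\,\phi_t(dx)$, where $\phi$ is a predictable transition probability and
$A$ is predictable, right-continuous and nondecreasing, with $A_0=0$ and
$\Delta A\le1$. Time integrals without a specified domain are over $(0,T]$.

For $\zeta\in L^2(\phi_t)$, with mean $m=\int_E\zeta\,d\phi_t$, define the seminorm
$|\zeta|_t$ by
\[
|\zeta|_t^2=\int_E|\zeta(x)-m\,\Delta A_t|^2\,\phi_t(dx)+\Delta A_t(1-\Delta A_t)\,m^2 .
\]
For other Borel functions $\zeta$ put $|\zeta|_t=\infty$.

Given $\beta>0$, let $\cE$ be the Dol\'eans-Dade exponential of $\beta A$, that is, the
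solution of $d\cE_t=\beta\cE_{t-}\,dA_t$ with $\cE_0=1$. It is predictable and
nondecreasing. Since $\cE_t=(1+\beta\Delta A_t)\cE_{t-}$, we have
\begin{equation}\label{E:theta}
d\cE_t=\frac{\cE_t}{\theta_t}\,dA_t,\qquad\text{where}\quad\theta_t:=\Delta A_t+\frac1\beta .
\end{equation}
Let $L^2_\beta$ be the Hilbert space of real predictable processes $g$ for which
\[
\|g\|_\beta^2:=\E\int\cE_t\,g_t^2\,dA_t<\infty .
\]
For a predictable function $Z\colon\Omega\times[0,T]\times E\to\R$, we write
$\|Z\|_\beta$ for the norm of the process $(|Z_t|_t)$. With
$\hat Z_t=\int_EZ_t(x)\,\nu(\{t\}\times dx)$, this is the norm used in \cite{B}:
\[
\|Z\|_\beta^2=\E\bigg[\int\!\!\int_E\cE_t\,|Z_t(x)-\hat Z_t|^2\,\nu(dt,dx)
+\sum_{0<t\le T}\cE_t\,\hat Z_t^2\,(1-\Delta A_t)\bigg].
\]

We use two standard results. As usual, the filtration may be completed when applying
them.

\begin{itemize}
\item[(A)] \emph{Martingale representation} (\cite[Theorem 5.4]{J75} and
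\cite[Propositions 3.66 and 3.71]{J79}). If $Z$ is predictable and
$\E\int|Z_t|_t^2\,dA_t<\infty$, then
$M^Z_t:=\int_{(0,t]}\int_EZ_s(x)\,(\mu-\nu)(ds,dx)$ is a square integrable martingale,
linear in $Z$, with $d\br{M^Z}_t=|Z_t|_t^2\,dA_t$. Every square integrable martingale
$M$ on $[0,T]$ equals $M_0+M^Z$ for some such $Z$.

\item[(B)] \emph{Predictable projection} (\cite[Chapter VI, in particular Theorem
57]{DM}). Let $\tau$ range over the predictable times, and read identities on
$\{0<\tau\le T\}$. A martingale $N$ on $[0,T]$ satisfies
$\E[N_T\,|\,\F_{\tau-}]=N_{\tau-}$. If two nonnegative measurable processes $U,V$
satisfy $\E[U_\tau\,|\,\F_{\tau-}]=\E[V_\tau\,|\,\F_{\tau-}]$ for all $\tau$, then
$\E\int U\,dB=\E\int V\,dB$ in $[0,\infty]$ for every right-continuous nondecreasing
predictable process $B$.
\end{itemize}

\section{The backward stochastic differential equation}\label{S:BSDE}

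The data $(\beta,\xi,f)$ consist of a number $\beta>0$, an $\F_T$-measurable real random
variable $\xi$ with $\E[\cE_T\xi^2]<\infty$, and a real function $f(\omega,t,y,\zeta)$,
defined for $y\in\R$ and Borel $\zeta\colon E\to\R$, with the following properties:
\begin{itemize}
\item[(i)] $f(t,y,Z_t)$ is predictable for each $y\in\R$ and each predictable $Z$;
\item[(ii)] there are constants $L_y,L_z\ge0$ such that, for all $(\omega,t)$, all
$y,y'\in\R$ and all $\zeta,\zeta'\in L^2(\phi_t)$,
\[
|f(t,y,\zeta)-f(t,y',\zeta')|\le L_y|y-y'|+L_z|\zeta-\zeta'|_t ;
\]
\item[(iii)] $f(\cdot,0,0)\in L^2_\beta$.
\end{itemize}
These are the assumptions of \cite{B}, except that (iii) is weaker: in \cite{B} the
expectation defining $\|f(\cdot,0,0)\|_\beta^2$ carries the extra factor
$1+\sum_{t\le T}|\Delta A_t|^2$.

\begin{definition}
The space $\Hb$ consists of the pairs $(Y,Z)$, with $Y$ adapted and c\`adl\`ag and $Z$
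predictable, such that $\|Y_-\|_\beta^2+\|Z\|_\beta^2<\infty$. Two pairs are identified
when this quantity vanishes for their difference. A \emph{solution} with data
$(\beta,\xi,f)$ is a pair $(Y,Z)\in\Hb$ such that
\begin{equation}\label{E:BSDE}
Y_t=\xi+\int_{(t,T]}f(s,Y_{s-},Z_s)\,dA_s-(M^Z_T-M^Z_t),\qquad0\le t\le T.
\end{equation}
\end{definition}

\begin{remark}\label{R:f}
Let $(Y,Z)\in\Hb$. Since $\cE\ge1$, the martingale $M^Z$ is defined by (A). Moreover
$Z_t\in L^2(\phi_t)$ outside a predictable $dA\,d\Pb$-null set, on which we may put
$Z_t=0$. The process $f(\cdot,Y_-,Z)$ is then predictable, by (i) and continuity in $y$,
and it belongs to $L^2_\beta$ by (ii) and (iii).
\end{remark}

\begin{lemma}\label{L:Iso}
For every $g\in L^2_\beta$, equation \eqref{E:BSDE} with data $(\beta,\xi,g)$ has a
unique solution $(Y,Z)$. If $R$ is defined by $Y_-=\theta g+\sqrt\theta\,R$, then
\begin{equation}\label{E:Iso}
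\E[Y_0^2]+\|R\|_\beta^2+\|Z\|_\beta^2=\E[\cE_T\xi^2]+\frac1\beta\|g\|_\beta^2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Uniqueness.} The difference $(Y,Z)$ of two solutions satisfies $Y_t=M^Z_t-M^Z_T$.
Conditioning on $\F_t$ gives $Y=0$. Hence $M^Z=0$, and $\|Z\|_\beta=0$ by (A).

\smallskip\noindent
\emph{A pathwise identity.} Almost surely $\int g^2\,dA<\infty$, so
$X_t:=\xi+\int_{(t,T]}g\,dA$ defines a (non-adapted) process of finite variation, with
$X=X_--g\,\Delta A$. The product rule for Stieltjes integrals and \eqref{E:theta} give
\begin{align*}
d(\cE X^2)&=X_-^2\,d\cE+\cE\,(X_-+X)\,dX\\
&=\cE\Big(\frac{X_-^2}{\theta}-2X_-g+g^2\Delta A\Big)dA
=(X_--\theta g)^2\,d\cE-\frac1\beta\,\cE g^2\,dA .
\end{align*}
Therefore
\begin{equation}\label{E:Path}
X_0^2+\int(X_--\theta g)^2\,d\cE=\cE_T\xi^2+\frac1\beta\int\cE g^2\,dA .
\end{equation}

\noindent
\emph{Existence and identity \eqref{E:Iso}.} By \eqref{E:Path}, $X_0$ is square
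integrable. Let $M$ be the c\`adl\`ag martingale $\E[X_0\,|\,\F_t]$, write $M=M_0+M^Z$
by (A), and set $Y_t=M_t-\int_{(0,t]}g\,dA$. Then $X_t=Y_t+(M_T-M_t)$, which is
\eqref{E:BSDE}. Taking left limits,
\[
X_{t-}-\theta_tg_t=\sqrt{\theta_t}\,R_t+(M_T-M_{t-}).
\]
The first term on the right is predictable. For a predictable time $\tau$, apply (B) to
the martingales $M$ and $M^2-\br M$. This shows that, given $\F_{\tau-}$, the variable
$M_T-M_{\tau-}$ has mean zero and variance
$\E[\br M_T-\br M_{\tau-}\,|\,\F_{\tau-}]$. So (B) applies to
$U=(X_--\theta g)^2$ and $V=\theta R^2+\br M_T-\br M_-$, and gives
\begin{align*}
\E\int(X_--\theta g)^2\,d\cE
&=\E\int\theta R^2\,d\cE+\E\int\big(\br M_T-\br M_{t-}\big)\,d\cE_t\\
&=\|R\|_\beta^2+\E\int(\cE_s-1)\,d\br M_s ,
\end{align*}
by \eqref{E:theta} and Tonelli's theorem. Add $\E[X_0^2]=\E[Y_0^2]+\E\br M_T$, and note
that $\E\int\cE\,d\br M=\|Z\|_\beta^2$. The expectation of \eqref{E:Path} is then exactly
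\eqref{E:Iso}. In particular $\|R\|_\beta$ and $\|Z\|_\beta$ are finite. Since $\theta$
is bounded, so is $\|Y_-\|_\beta$, and $(Y,Z)\in\Hb$.
\end{proof}

\section{Main result}\label{S:Main}

For $a\ge0$ put
\[
\kappa(a)=L_y\Big(a+\frac1\beta\Big)
+\sqrt{\frac1\beta\Big(L_y^2\Big(a+\frac1\beta\Big)+L_z^2\Big)} .
\]
This is a continuous nondecreasing function of $a$.

\begin{theorem}\label{T:Main}
Let $a$ be a constant such that, almost surely, $\Delta A_t\le a$ for all $t\in[0,T]$.
If $\kappa(a)<1$, then \eqref{E:BSDE} with data $(\beta,\xi,f)$ has a unique solution in
$\Hb$.
\end{theorem}

\begin{remark}
The condition $\kappa(a)<1$ is equivalent to \eqref{E:Explicit}. Indeed, with
$\vartheta=a+1/\beta$, it says that $L_y\vartheta<1$ and that
\[
(1-L_y\vartheta)^2-\frac{L_y^2\vartheta+L_z^2}{\beta}
=(1-L_ya)^2-\frac{L_z^2+L_y(2-L_ya)}{\beta}
\]
is positive. This implies \eqref{E:Explicit}. Conversely, \eqref{E:Explicit} gives the
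positivity, and also $\beta(1-L_ya)>L_y$, which is $L_y\vartheta<1$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:Main}]
For $g\in L^2_\beta$, let $(Y^g,Z^g)$ be the solution given by Lemma \ref{L:Iso}, and
set $\Psi(g)=f(\cdot,Y^g_-,Z^g)$. By Remark \ref{R:f}, $\Psi$ maps $L^2_\beta$ into
itself. If $\Psi(g)=g$, then $(Y^g,Z^g)$ solves \eqref{E:BSDE}. Conversely, a solution
$(Y,Z)$ equals $(Y^g,Z^g)$ for $g=f(\cdot,Y_-,Z)$, and then $\Psi(g)=g$. It is therefore
enough to show that $\Psi$ is a contraction.

Let $g=g^1-g^2$ with $g^1,g^2\in L^2_\beta$. The difference $(Y,Z)$ of the corresponding
pairs is the solution with data $(\beta,0,g)$. By Lemma \ref{L:Iso},
\[
Y_-=\theta g+\sqrt\theta\,R,\qquad\|R\|_\beta^2+\|Z\|_\beta^2\le\frac1\beta\|g\|_\beta^2 .
\]
By (ii) and the Cauchy--Schwarz inequality in $\R^2$,
\[
|\Psi(g^1)_t-\Psi(g^2)_t|\le L_y\theta_t|g_t|
+\sqrt{L_y^2\theta_t+L_z^2}\;\sqrt{R_t^2+|Z_t|_t^2}\,.
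\]
Since $\theta\le a+1/\beta$, the triangle inequality in $L^2_\beta$ gives
$\|\Psi(g^1)-\Psi(g^2)\|_\beta\le\kappa(a)\,\|g^1-g^2\|_\beta$.
\end{proof}

To recover the statement of \cite{B}, it remains to check that its bound on $\beta$
implies ours.

\begin{corollary}[{\cite[Theorem 4.1]{B}}]\label{C:Bandini}
Assume \eqref{E:Hyp}. Let $\delta\in(0,\varepsilon)$, and define
\[
\hat L_{z,t}^2=\max\bigg(L_z^2+\delta,\
\frac{(1-\delta)L_y}{\sqrt{2(1-\delta)}-2L_y\Delta A_t}\bigg),\qquad
h_t=\frac{L_y^2}{\hat L_{z,t}^2}
+\frac{2\hat L_{z,t}^2}{1-\delta+2\hat L_{z,t}^2\Delta A_t}.
\]
If, almost surely,
\begin{equation}\label{E:Beta}
\beta\ge\frac{h_t}{1-h_t\,\Delta A_t}\qquad\text{for all }t\in[0,T],
\end{equation}
then \eqref{E:BSDE} with data $(\beta,\xi,f)$ has a unique solution in $\Hb$.
\end{corollary}

\begin{proof}
Fix $t$, and fix $\omega$ outside the exceptional null sets of \eqref{E:Hyp} and
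\eqref{E:Beta}. Write
\[
u=\Delta A_t,\quad\theta=u+\frac1\beta,\quad\ell=\hat L_{z,t}^2,\quad
r=\sqrt{\frac{1-\delta}2},\quad d=u+\frac{r^2}{\ell},
\qquad\text{so that}\quad h_t=\frac{L_y^2}{\ell}+\frac1d .
\]
We have $L_yu<r$ by \eqref{E:Hyp}. The second entry of the maximum gives
$\ell\ge r^2L_y/(r-L_yu)$, that is, $L_yd\le r$. Hence
$1-h_tu=(r^2-L_y^2ud)/(\ell d)>0$, and \eqref{E:Beta} means $\theta h_t\le1$. With
$p=\theta/d$, this reads $L_y^2\theta\le\ell(1-p)$. Consequently $p\le1$ and, as
$L_z^2\le\ell$,
\[
L_y^2\theta^2\le\ell p\,(d-\theta),\qquad L_y^2\theta+L_z^2\le\ell(2-p).
\]
By the Cauchy--Schwarz inequality,
\[
\kappa(u)\le\sqrt{\ell p}\,\sqrt{d-\theta}+\sqrt{\ell(2-p)}\,\sqrt{\theta-u}
\le\sqrt{2\ell(d-u)}=\sqrt{1-\delta}.
\]
Let $a$ be the supremum of all these values $u$. By continuity
$\kappa(a)\le\sqrt{1-\delta}<1$, and Theorem \ref{T:Main} applies.
\end{proof}

\begin{remark}
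The following examples, which are not needed above, concern the two inequalities in
\eqref{E:Explicit}.

\smallskip\noindent
(i) \emph{Existence can fail when $L_ya=1$.} This example is of the type given in
\cite[Section 4.3]{CFJ}. Let $\mu$ have a single atom at time $T$ with probability
$a\in(0,1]$, and no atom otherwise. Then $A_t=a\,1_{\{t\ge T\}}$. Take $\xi=1$ and
$f=y/a$. Letting $t\uparrow T$ in \eqref{E:BSDE} gives $\Delta M^Z_T=1$, which is
impossible for a martingale.

\smallskip\noindent
(ii) \emph{For $a=1$, the threshold for $\beta$ cannot be lowered.} Let $L_y<1$,
$E=\{0,1\}$ and $t_n=T(1-2^{-n})$. Let $q\in(0,1)$, let $N$ be an integer-valued random
variable with $\Pb(N>n)=q^n$ for $n\ge0$, and let $\mu$ have the atoms
$(t_n,1_{\{n=N\}})$, $1\le n\le N$. Then $A$ has unit jumps at $t_1,\dots,t_N$, is
constant otherwise, and $\phi_t(\{0\})=q$. Take $\xi=0$ and $f=L_yy+L_z|\zeta|_t$. Define
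\[
\rho=\frac{1-L_y}{q+L_z\sqrt{q(1-q)}},\qquad
Y_t=\rho^n1_{\{N>n\}}\ \text{ on }[t_n,t_{n+1}),\qquad
Z_{t_n}(x)=\rho^n1_{\{x=0\}},
\]
with $Y_T=0$ and with $Z=0$ at all other times. At $t_n$, on $\{N\ge n\}$, equation
\eqref{E:BSDE} reduces to $(1-L_y)\rho^{n-1}=(q+L_z\sqrt{q(1-q)})\rho^n$, which holds.
Both $\|Y_-\|_\beta^2$ and $\|Z\|_\beta^2$ are geometric series with ratio
$(1+\beta)q\rho^2$. Thus $(Y,Z)$ is a second solution, besides $(0,0)$, as soon as
\[
(1+\beta)(1-L_y)^2<\big(\sqrt q+L_z\sqrt{1-q}\big)^2 .
\]
The supremum over $q$ of the right-hand side is $1+L_z^2$. So uniqueness fails for a
suitable $q$ whenever $\beta<(L_z^2+L_y(2-L_y))/(1-L_y)^2$.
\end{remark}

\end{document}
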